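\documentclass[12pt]{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gX}{\mathfrak{X}}
\newcommand{\gY}{\mathfrak{Y}}
\newcommand{\ud}{\mathbf{d}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uX}{\mathbf{X}}

\begin{document}

\title[The basis theorem for approximation triples]
{A short proof of the basis theorem\\ for the ring of approximation
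triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy and Villani associated a ring of sequences with certain extremal
real numbers. They determined its relations and constructed, in each
degree and each bi-degree, a basis whose elements have explicit
asymptotic behavior. We give a short proof of this theorem, in which
their combinatorial analysis is replaced by two elementary lemmas on
multisets of integers. The proof treats degree and bi-degree at once
and uses no regular sequences. We also recover their counting
formulas and their dimension estimate, the latter with numerical
constants.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Put $\gamma=(1+\sqrt5)/2$. Given a real number $\xi$ such that $1$,
$\xi$, $\xi^2$ are linearly independent over $\bQ$, consider the
conditions
\[
 |x_0|\le X \et |x_0\xi^j-x_j|\le cX^{-1/\gamma} \quad (j=1,2)
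\]
on a non-zero point $(x_0,x_1,x_2)$ of $\bZ^3$. By a theorem of
H.~Davenport and W.~M.~Schmidt \cite{DS}, if $c>0$ is small enough,
the values of $X$ for which they cannot be met form an unbounded set.
D.~Roy \cite{Ra} discovered that for certain numbers $\xi$, called
\emph{extremal}, a larger $c$ allows them to be met for every
$X\ge1$. The best approximations to such a number, written as
symmetric $2\times2$ matrices, obey a multiplicative recurrence of
Fibonacci type \cite{Rb}. Often these matrices can be taken in
$\SL_2(\bZ)$, for example for the numbers that arise from Markoff's
equation \cite[\S3]{Rc}.

In that situation, D.~Roy and \'E.~Villani \cite{RV} studied the ring
generated by the entries of two consecutive matrices, regarded as
sequences. Their main theorem \cite[Theorem 2.10]{RV} gives all
relations of degree at most $d$ between the six generators, together
with a basis, of known asymptotic behavior, for the elements of degree
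at most $d$. They also proved a version in bi-degree
\cite[Theorem 3.2]{RV}. We know of no other proof of these results.
Their method is to exhibit linearly independent sequences, to count
them, and to compare the count with a Hilbert function. The difficulty
lies in the count, which concerns sums of powers of $1/\gamma$ and
occupies all of \cite[\S4]{RV}. It requires a partition of the
positive elements of $\bZ[\gamma]$ into cones, the computation of
their minimal degrees, a reduction to special sums called quads, the
description of the quads of given value and of those of given
bi-degree, and finally an induction on the degree or the bi-degree.

The aim of this note is to prove both theorems without that analysis.
We keep the general method of \cite{RV} and rely on two observations.
The first is that a lower bound for the count is enough. So we need
not know which numbers are represented, nor that quads give their
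longest representations. The second is that there is an injective
operation $\tau$ on quads which keeps the number of terms, and which
raises the bi-degree by exactly as much as the operation that adds a
term without changing the sum. It arranges the quads in chains, and
the count reduces to listing the first members of these chains. The
only other combinatorial fact needed is that a quad is determined by
its sum and its number of terms, and this follows by conjugation in
$\bQ(\gamma)$. On the algebraic side, elementary linear algebra takes
the place of regular sequences and Hilbert series.

The theorem is proved in Section \ref{sec:ring}, apart from the lower
bound, which is established in Section \ref{sec:comb}. Whatever we
borrow from \cite{RV} is credited where it occurs and is proved again.
The remaining sections are not needed for the theorem. They show that
the same chains yield the dimension estimate of \cite[Theorem 5.1]{RV}
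(Section \ref{sec:applic}) and the counting formulas of
\cite[Theorems 2.1 and 3.1]{RV} (Section \ref{sec:complement}).

\section{The ring and its bases}
\label{sec:ring}

\subsection{A combinatorial inequality}
Write $\bN=\{0,1,2,\dots\}$ and order $\bN^2$ componentwise. A
\emph{staircase} is a finite non-empty subset of $\bN^2$ which
contains, with each of its points, all smaller points of $\bN^2$.
Throughout, $D$ denotes a staircase. The two cases considered in
\cite{RV} are
\[
 \Delta_d=\{(a,b)\in\bN^2\,;\,a+b\le d\}
 \et
 \Pi_{d_1,d_2}=\{(a,b)\in\bN^2\,;\,a\le d_1,\ b\le d_2\}.
\]

Let $f(i)$, $i\in\bZ$, be the Fibonacci numbers, indexed so that
$f(0)=f(1)=1$, and put $\ue_i=(f(i-2),f(i-1))$ for $i\in\bN$. Thus
\[
 \ue_0=(1,0),\quad \ue_1=(0,1),\quad \ue_{i+2}=\ue_{i+1}+\ue_i,
 \quad\text{while}\quad
 \gamma^{-i}=\gamma^{-i-1}+\gamma^{-i-2}.
\]
A finite multiset $q=\{i_1,\dots,i_s\}$ of elements of $\bN$, possibly
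empty, has \emph{size} $s(q)=s$. Its \emph{value}, \emph{bi-degree}
and \emph{degree} are
\[
 v(q)=\sum_{k=1}^s\gamma^{-i_k},\qquad
 \ud(q)=\sum_{k=1}^s\ue_{i_k},\qquad
 \deg(q)=\sum_{k=1}^s f(i_k).
\]
The degree is the sum of the two coordinates of the bi-degree. We call
$q$ \emph{admissible} if $\ud(q)\in D$. There are finitely many
admissible multisets, and their values form a subset $E_D$ of
$\bZ[\gamma]=\bZ\oplus\bZ\gamma^{-1}$. For $\alpha\in E_D$, let
$s_D(\alpha)$ be the largest size of an admissible multiset of value
$\alpha$. When $D$ is $\Delta_d$ or $\Pi_{d_1,d_2}$, these are the
objects written $E_d$, $s_d$ or $E_\ud$, $s_\ud$ in \cite{RV}.
Finally, put
\[
 N(D)=\sum_{(a,b)\in D}h(a,b),
 \quad\text{where}\quad
 h(a,b)=\begin{cases}
          2(a+b)+1 &\text{if $ab=0$,}\\
          4(a+b) &\text{otherwise.}
        \end{cases}
\]
The following statement, proved in Section \ref{sec:comb}, is all the
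combinatorics that we require.

\begin{proposition}
\label{prop:count}
We have $\sum_{\alpha\in E_D}(2s_D(\alpha)+1)\ge N(D)$.
\end{proposition}

\subsection{The numbers under study}
A triple $(x_0,x_1,x_2)$ will stand for the symmetric matrix with rows
$(x_0,x_1)$ and $(x_1,x_2)$. Between sequences, $\ll$ means that the
first is eventually at most a constant multiple of the second, and
$\asymp$ means that both $\ll$ and $\gg$ hold.

\begin{hypothesis}
\label{hyp}
We are given a transcendental real number $\xi$, a $2\times2$ integer
matrix $M=(a_{i,j})$ which is not skew-symmetric, and symmetric
matrices $\ux_k=(x_{k,0},x_{k,1},x_{k,2})\in\SL_2(\bZ)$, $k\ge1$, with
the following properties.
\begin{itemize}
\item[H1:] $\ux_{k+2}=\ux_{k+1}M_{k+1}\ux_k$ for $k\ge1$, where $M_l$
 is $M$ for even $l\in\bZ$ and is the transpose of $M$ for odd $l$.
\item[H2:] $|x_{k,0}|\to\infty$ and
 $|x_{k+1,0}|\asymp|x_{k,0}|^\gamma$.
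\item[H3:] $x_{k,j}/x_{k,0}\to\xi^j$ for $j=1,2$.
\end{itemize}
\end{hypothesis}

This covers the setting of \cite[Hypothesis 2.2]{RV}. There, $\xi$ is
extremal, $M$ is not skew-symmetric, and $(\ux_k)$ is an unbounded
sequence of symmetric matrices in $\SL_2(\bZ)$ with $x_{k,0}\ne0$
which satisfies H1, the second half of H2, and
\begin{equation}
\label{eq:approx}
 |x_{k,0}\xi^j-x_{k,j}|\ll|x_{k,0}|^{-1} \quad (j=1,2).
\end{equation}
Then $|x_{k,0}|$ is unbounded, so it tends to infinity by the growth
condition, and H3 follows. For the transcendence of $\xi$ one appeals,
as in \cite{RV}, to a theorem of Schmidt
\cite[Chap.~VI, Theorem 1B]{Sc}: if $1,\xi_1,\xi_2$ are real algebraic
numbers, linearly independent over $\bQ$, and if $\epsilon>0$, then
$x^{1+\epsilon}\|x\xi_1\|\,\|x\xi_2\|<1$ holds for only finitely many
integers $x\ge1$. Here $\|\cdot\|$ is the distance to $\bZ$. By
\eqref{eq:approx}, this conclusion fails for
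$(\xi_1,\xi_2)=(\xi,\xi^2)$ and $\epsilon=1/2$.

\subsection{Generators and relations}
Let $\gS$ be the ring of real sequences defined for all large $k$, two
of them being identified when they agree for all large $k$. We write
$\gA\sim\gB$ when $\gA$ and $\gB$ are units of $\gS$ whose ratio tends
to $1$. For $i\in\bZ$ and $j=0,1,2$, let $\gX_j^{(i)}\in\gS$ be the
sequence $(x_{2k+i,j})_k$. The symmetric matrices
$\gX^{(i)}=(\gX_0^{(i)},\gX_1^{(i)},\gX_2^{(i)})$ have determinant $1$
and satisfy
\begin{equation}
\label{eq:rec}
 \gX^{(i+2)}=\gX^{(i+1)}M_{i+1}\gX^{(i)}.
\end{equation}
In particular $\det(M)=1$.

Let $R=\bQ[\uX,\uX^*]$, where $\uX=(X_0,X_1,X_2)$ and
$\uX^*=(X_0^*,X_1^*,X_2^*)$ are triples of indeterminates, and let
$\pi\colon R\to\gS$ be evaluation at $(\gX^{(0)},\gX^{(-1)})$. Its
image $A$ is the \emph{ring of approximation triples}. Subtracting the
upper right entry of $\uX M\uX^*$ from the lower left one gives the
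polynomial
\begin{align*}
 \Phi={}& a_{1,1}(X_1X_0^*-X_0X_1^*)+a_{1,2}(X_1X_1^*-X_0X_2^*)\\
        &+a_{2,1}(X_2X_0^*-X_1X_1^*)+a_{2,2}(X_2X_1^*-X_1X_2^*).
\end{align*}
Since $\gX^{(0)}M\gX^{(-1)}=\gX^{(1)}$ is symmetric, $\pi$ vanishes on
the ideal
\[
 I=\big(\det(\uX)-1,\ \det(\uX^*)-1,\ \Phi\big).
\]
Let $R_{a,b}$ be the space of polynomials which are homogeneous of
degree $a$ in $\uX$ and of degree $b$ in $\uX^*$, with $R_{a,b}=0$ if
$a<0$ or $b<0$. We put $R_D=\bigoplus_{(a,b)\in D}R_{a,b}$,
$A_D=\pi(R_D)$ and
\[
 I_D=\sum_{(a,b)\in D}\Big((\det(\uX)-1)R_{a-2,b}
      +(\det(\uX^*)-1)R_{a,b-2}+\Phi R_{a-1,b-1}\Big).
\]
As $D$ is a staircase, we have $I_D\subseteq I\cap R_D$. So $\pi$
induces a surjection $R_D/I_D\to A_D$. All dimensions below are taken
over $\bQ$.

\subsection{Sequences with prescribed behavior}
The two lemmas of this subsection are those of
\cite[\S\S2.3--2.5]{RV}, stated for a staircase. The number
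\[
 \theta=a_{1,1}+(a_{1,2}+a_{2,1})\xi+a_{2,2}\xi^2
\]
is non-zero, by our assumptions on $\xi$ and $M$. For
$\alpha=m+n/\gamma$ with $m,n\in\bZ$, put
\[
 \gY(\alpha)=\big(\theta\gX_0^{(0)}\big)^m
             \big(\theta\gX_0^{(-1)}\big)^n.
\]
Then $\gY(\alpha+\beta)=\gY(\alpha)\gY(\beta)$, and H2 gives
$|\gY(\alpha)|\asymp|\gX_0^{(0)}|^\alpha$. Hence
$\gY(\beta)/\gY(\alpha)$ tends to $0$ whenever $\beta<\alpha$.

\begin{lemma}
\label{lemma:exist}
For each $\alpha=m+n/\gamma\in E_D$ and each
$j=0,\dots,2s_D(\alpha)$, the space $A_D$ contains an element
$\gM_{\alpha,j}$ such that
\begin{equation}
\label{eq:gM}
 \gM_{\alpha,j}\sim\theta^{-s_D(\alpha)}\xi^j\,\gY(\alpha)
 =\theta^{m+n-s_D(\alpha)}\xi^j
  \big(\gX_0^{(0)}\big)^m\big(\gX_0^{(-1)}\big)^n.
\end{equation}
\end{lemma}

\begin{proof}
Solving \eqref{eq:rec} for its last factor, and then comparing the
upper left entries of the two sides of \eqref{eq:rec} by means of H3,
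we get
\[
 \gX^{(-i-2)}=\Adj\big(\gX^{(-i-1)}M_{-i-1}\big)\gX^{(-i)}
 \et
 \gX_0^{(-i)}\sim\theta\,\gX_0^{(-i-1)}\gX_0^{(-i-2)}.
\]
The adjugate of a $2\times2$ matrix is linear in its entries. So, by
induction on $i\ge0$, the entries of $\gX^{(-i)}$ lie in
$\pi(R_{\ue_i})$, and $\theta\gX_0^{(-i)}\sim\gY(\gamma^{-i})$. Now
take an admissible multiset $\{i_1,\dots,i_s\}$ of value $\alpha$ and
size $s=s_D(\alpha)$, and write $j=j_1+\dots+j_s$ with each
$j_k\in\{0,1,2\}$. The product $\prod_{k=1}^s\gX_{j_k}^{(-i_k)}$ lies
in $A_D$ and, by H3, satisfies \eqref{eq:gM}.
\end{proof}

\begin{lemma}
\label{lemma:indep}
Let $(\gM_{\alpha,j})$ be any family as in Lemma \ref{lemma:exist},
and let $\gA=\sum r_{\beta,j}\gM_{\beta,j}$ have rational coefficients
which are not all zero. If $\alpha$ is the largest first index of a
non-zero coefficient, then
\begin{equation}
\label{eq:lead}
 \gA\sim\theta^{-s_D(\alpha)}
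   \Big(\sum_{j=0}^{2s_D(\alpha)}r_{\alpha,j}\xi^j\Big)\gY(\alpha)
 \et
 |\gA|\asymp|\gX_0^{(0)}|^\alpha.
\end{equation}
In particular, the family is linearly independent over $\bQ$.
\end{lemma}

\begin{proof}
The sequence $\gA/\gY(\alpha)$ tends to
$\theta^{-s_D(\alpha)}\sum_j r_{\alpha,j}\xi^j$, and this limit is not
zero since $\xi$ is transcendental.
\end{proof}

\subsection{An upper bound for the dimension}
The substitution in the next proof, and the factorization to which it
leads, come from the proof of \cite[Lemma 2.8]{RV}.

\begin{lemma}
\label{lemma:upper}
We have $\dim(R_D/I_D)\le N(D)$.
\end{lemma}

\begin{proof}
For $(a,b)\in D$, consider the subspace
\[
 J_{a,b}=\det(\uX)R_{a-2,b}+\det(\uX^*)R_{a,b-2}+\Phi R_{a-1,b-1}
\]
of $R_{a,b}$. The substitution $\rho\colon X_j\mapsto T^j$,
$X_j^*\mapsto S^j$ maps $R_{a,b}$ onto the space $P_{a,b}$ of
polynomials of degree at most $2a$ in $T$ and at most $2b$ in $S$. Two
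monomials of $R_{a,b}$ with the same image become equal once $X_0X_2$
is replaced by $X_1^2$, and $X_0^*X_2^*$ by $(X_1^*)^2$, as often as
possible. So the kernel of $\rho$ on $R_{a,b}$ lies in $J_{a,b}$, and
\[
 R_{a,b}/J_{a,b}\simeq P_{a,b}/\rho(\Phi)P_{a-1,b-1},
\]
where $P_{a-1,b-1}=0$ if $ab=0$. Moreover,
\[
 \rho(\Phi)=(T-S)(a_{1,1}+a_{1,2}S+a_{2,1}T+a_{2,2}TS)\neq0.
\]
The quotient thus has dimension $(2a+1)(2b+1)$ if $ab=0$, and
$(2a+1)(2b+1)-(2a-1)(2b-1)$ otherwise. In both cases this is $h(a,b)$.

Choose a complement $W_{a,b}$ of $J_{a,b}$ in $R_{a,b}$. Then
\[
 R_{a,b}\subseteq W_{a,b}+I_D+R_{a-2,b}+R_{a,b-2}.
\]
Induction on $a+b$ gives $R_D=I_D+\sum_{(a,b)\in D}W_{a,b}$, whence
the bound.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
\label{thm:main}
For each staircase $D$, the map $R_D/I_D\to A_D$ induced by $\pi$ is
an isomorphism, and $\dim A_D=N(D)$. There are elements
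$\gM_{\alpha,j}$ of $A_D$ \textup{(}$\alpha\in E_D$,
$0\le j\le2s_D(\alpha)$\textup{)} satisfying \eqref{eq:gM}, and every
such family is a basis of $A_D$.
\end{theorem}

\begin{proof}
Such a family exists by Lemma \ref{lemma:exist}. Proposition
\ref{prop:count}, Lemma \ref{lemma:indep}, the surjectivity of the
map, and Lemma \ref{lemma:upper} give in turn
\begin{equation}
\label{eq:chain}
 N(D)\le\sum_{\alpha\in E_D}(2s_D(\alpha)+1)
     \le\dim A_D\le\dim(R_D/I_D)\le N(D).
\end{equation}
So equality holds throughout, and all the assertions follow.
\end{proof}

Theorems 2.10 and 3.2 of \cite{RV} are the following special cases.

\begin{corollary}
Let $I_1$ be the homogeneous ideal of $R[U]$ generated by
$\det(\uX)-U^2$, $\det(\uX^*)-U^2$ and $\Phi$. For each $d\in\bN$,
evaluation at $(\gX^{(0)},\gX^{(-1)},1)$ is an isomorphism from
$(R[U]/I_1)_d$ onto $A_{\Delta_d}$. For $D=\Delta_d$ and for
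$D=\Pi_{d_1,d_2}$, the elements $\gM_{\alpha,j}$ form a basis of
$A_D$, and the dimension of this space is respectively
\[
 (4d^3+6d^2+8d+3)/3 \et (d_1+d_2+1)(2d_1d_2+d_1+d_2+1).
\]
\end{corollary}

\begin{proof}
Setting $U=1$ identifies the forms of degree $d$ in $R[U]$ with
$R_{\Delta_d}$, and those in $I_1$ with $I_{\Delta_d}$. It remains to
evaluate $N(D)$. For $n\ge1$, the sum of $h(a,b)$ over $a+b=n$ is
$2(2n+1)+4n(n-1)=4n^2+2$, so $N(\Delta_d)=1+\sum_{n=1}^d(4n^2+2)$. The
expression for $h$ in the proof of Lemma \ref{lemma:upper} gives
$N(\Pi_{d_1,d_2})=(d_1+1)^2(d_2+1)^2-d_1^2d_2^2$. These are the stated
numbers.
\end{proof}

We also recover the structure of the whole ring (compare
\cite[Corollaries 2.11--2.13 and Theorem 6.1]{RV}).

\begin{corollary}
\label{cor:ring}
Each non-zero $\gA\in A_D$ satisfies \eqref{eq:lead} for some
$\alpha\in E_D$ and some rational numbers $r_{\alpha,j}$. The kernel
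of $\pi$ is $I$, and $A\simeq R/I$ is an integral domain of
transcendence degree $3$ over $\bQ$.
\end{corollary}

\begin{proof}
The first assertion follows from the theorem and Lemma
\ref{lemma:indep}. As $R$ is the union of the spaces $R_{\Delta_d}$,
the theorem also gives $\ker(\pi)=I$. By \eqref{eq:lead}, the non-zero
elements of $A$ are units of $\gS$, so $A$ is a domain. Its
transcendence degree is the degree of the polynomial
$d\mapsto\dim A_{\Delta_d}$.
\end{proof}

\section{The combinatorial argument}
\label{sec:comb}

\subsection{Two operations on quads}
Following \cite{RV}, we call a non-empty finite multiset of elements
of $\bN$ a \emph{quad} if its largest and smallest elements differ by
at most $2$. Let $q$ be a quad with smallest element $i$. We derive
two new quads from it.
\begin{itemize}
\item To get $\sigma(q)$, replace one copy of $i$ by the two elements
 $i+1$ and $i+2$.
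\item To get $\tau(q)$, replace two copies of $i$ by two copies of
 $i+2$ if $i$ is repeated in $q$. Otherwise, replace $i$ by $i+3$.
\end{itemize}
The operation $\sigma$ is taken from the proof of
\cite[Proposition 4.7]{RV}. It keeps the value and adds $1$ to the
size. The operation $\tau$ keeps the size. Since
\[
 \ue_{i+1}+\ue_{i+2}-\ue_i=2(\ue_{i+2}-\ue_i)=\ue_{i+3}-\ue_i
 =2\ue_{i+1},
\]
they have the same effect on the bi-degree:
\begin{equation}
\label{eq:key}
 \ud(\sigma(q))=\ud(\tau(q))=\ud(q)+2\ue_{i+1}.
\end{equation}
We say that $q$ is \emph{terminal} if it is admissible and the point
\eqref{eq:key} lies outside $D$. For $D=\Delta_d$, this condition
appears in \cite[Corollary 4.9]{RV}. We use $\sigma$ to show that the
terminal quads have distinct values, and $\tau$ to count them.

\subsection{Values of terminal quads}

\begin{lemma}
\label{lemma:values}
A quad is determined by its size and its value. A terminal quad is
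determined by its value alone.
\end{lemma}

\begin{proof}
Suppose that two distinct quads $p$ and $q$ have the same size and
value. After deleting their common part, we may assume that they share
no element and that $i=\min p<\min q$. If $\max p<\min q$, then
$v(p)>v(q)$, because the sizes are equal. Hence
$i<\min q<\max p\le i+2$. So $\min q=i+1$ and $\max p=i+2$, the
elements of $p$ belong to $\{i,i+2\}$, and those of $q$ belong to
$\{i+1,i+3\}$. The automorphism of $\bQ(\gamma)$ which sends
$\gamma^{-1}$ to $-\gamma$ then maps $v(p)$ and $v(q)$ to non-zero
numbers of opposite signs. This is a contradiction.

Now let $p$ and $q$ be terminal quads of the same value, with
$k=s(q)-s(p)\ge0$. By the first part, $q=\sigma^k(p)$. If $k\ge1$,
then $\ud(\sigma(p))\le\ud(q)$, so $\sigma(p)$ is admissible and $p$
is not terminal. Therefore $k=0$ and $p=q$.
\end{proof}

\subsection{Chains of quads}
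Let exponents indicate multiplicities. We call the following quads
\emph{initial}:
\begin{equation}
\label{eq:initial}
 \{0^a,1^b\}\ \text{ for $(a,b)\in\bN^2\setminus\{(0,0)\}$},
 \qquad
 \{0^{a-1},1^{b-1},2\}\ \text{ for $a,b\ge1$}.
\end{equation}
Both have bi-degree $(a,b)$. Their sizes are $a+b$ and $a+b-1$.

\begin{lemma}
\label{lemma:chains}
There is a size-preserving bijection between the admissible initial
quads and the terminal quads.
\end{lemma}

\begin{proof}
In the first case of the definition of $\tau$, the largest element of
$\tau(q)$ is $i+2$ and it is repeated. In the second case, it is $i+3$
and it is not repeated. So a quad $p$ with largest element $j$ has
only one possible preimage under $\tau$: replace two copies of $j$ by
two copies of $j-2$ if $j$ is repeated, and replace $j$ by $j-3$
otherwise. This does give a quad with image $p$, unless it creates a
negative element. That happens exactly when $j\le1$, or when $j=2$ and
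$j$ is not repeated, that is, when $p$ is initial.

Thus $\tau$ is injective, and its image consists of the non-initial
quads. As $\tau$ raises the degree, the set of all quads is the
disjoint union of the chains
\[
 q,\ \tau(q),\ \tau^2(q),\ \dots \qquad \text{($q$ initial)}.
\]
Along a chain, the size is constant and the bi-degree increases
strictly. Since $D$ is a staircase, the admissible members of a chain
are finite in number and precede all the others. By \eqref{eq:key}, a
quad is terminal if and only if it is the last admissible member of
its chain. So a chain contains one terminal quad if its first member
is admissible, and none otherwise.
\end{proof}

For example, with braces and commas omitted, the quads of size $2$
form five chains, which begin as follows:
\begin{gather*}
 00\to22\to44,\qquad 01\to13\to34,\qquad 11\to33\to55,\\
 02\to23\to35,\qquad 12\to24\to45.
\end{gather*}

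\subsection{Proof of Proposition \ref{prop:count}}
The empty multiset shows that $0\in E_D$. By Lemma \ref{lemma:values},
the terminal quads $q$ have distinct non-zero values in $E_D$, and
$s_D(v(q))\ge s(q)$ by definition. Therefore
\begin{equation}
\label{eq:terminal}
 \sum_{\alpha\in E_D}(2s_D(\alpha)+1)
 \ge 1+\sum_{q\ \mathrm{terminal}}(2s(q)+1).
\end{equation}
By Lemma \ref{lemma:chains}, we may take the last sum over the
admissible initial quads instead. According to \eqref{eq:initial},
those of bi-degree $(a,b)\in D\setminus\{(0,0)\}$ contribute
$2(a+b)+1$ if $ab=0$, and $(2(a+b)+1)+(2(a+b)-1)$ otherwise. This is
$h(a,b)$. Since $h(0,0)=1$, the right side of \eqref{eq:terminal} is
$N(D)$. This proves the proposition, and completes the proof of
Theorem \ref{thm:main}. \qed

\section{Application to sequences of restricted growth}
\label{sec:applic}

Equality in \eqref{eq:chain} forces equality in \eqref{eq:terminal}.
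We thus obtain the following fact as a by-product of the theorem.
\begin{itemize}
\item[$(*)$] \emph{Each non-zero $\alpha\in E_D$ is the value of
 exactly one terminal quad, and this quad has size $s_D(\alpha)$.}
\end{itemize}
It leads quickly to \cite[Theorem 5.1]{RV}.

\begin{theorem}
Let $d\ge1$ be an integer and let $0<\delta\le\gamma d$. The vector
space $V$ of all $\gA\in A_{\Delta_d}$ with
$|\gA|\ll|\gX_0^{(0)}|^\delta$ satisfies
\[
 \tfrac1{64}\,(d\delta)^{3/2}\le\dim V\le1+243\,(d\delta)^{3/2}.
\]
\end{theorem}

\begin{proof}
Take $D=\Delta_d$. By Theorem \ref{thm:main} and Lemma
\ref{lemma:indep}, the $\gM_{\alpha,j}$ with $\alpha\le\delta$ form a
basis of $V$. By $(*)$, we get $\dim V=1+\sum(2s(q)+1)$, where $q$
runs through the terminal quads with $v(q)\le\delta$.

Let $q$ be a terminal quad of size $s$ with smallest element $i$.
Since $f(i+1)\le2f(i)\le2\deg(q)$, we have
$\deg(q)\le d<\deg(q)+2f(i+1)\le5\deg(q)$. The product $v(q)\deg(q)$
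is a sum of $s^2$ terms $\gamma^{-k}f(l)$ with $|k-l|\le2$. Each lies
between $\gamma^{-3}$ and $\gamma^2$, because
$\gamma^{l-1}\le f(l)\le\gamma^l$ for $l\in\bN$. As $\gamma^3<9$ and
$5\gamma^2<16$, it follows that
\[
 s^2/9\le d\,v(q)\le16s^2.
\]
Put $u=(d\delta)^{1/2}$. The condition $v(q)\le\delta$ therefore holds
if $s\le u/4$ and fails if $s>3u$.

Among the initial quads of size $s\ge1$, there are $s+1$ of degree $s$
and $s$ of degree $s+1$, and no others. By Lemma \ref{lemma:chains},
there are at most $2s+1$ terminal quads of size $s$, and exactly
$2s+1$ if $s<d$. Since $u/4<d$, we conclude that
\[
 (u/4)^3\le\sum_{0\le s\le u/4}(2s+1)^2\le\dim V
 \le\sum_{0\le s\le3u}(2s+1)^2\le1+9(3u)^3.
\]
Here the first inequality uses $(2s+1)^2\ge(s+1)^3-s^3$, and the last
uses $2s+1\le3s$ for $s\ge1$.
\end{proof}

\section{A complement on the distribution of sizes}
\label{sec:complement}

We end with a common generalization of \cite[Theorems 2.1 and
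3.1]{RV}. For $s\in\bN$, let $\chi_D(s)$ be the number of
$\alpha\in E_D$ with $s_D(\alpha)=s$.

\begin{theorem}
For each staircase $D$ and each $s\in\bN$, we have
\[
 \chi_D(s)=\big|\{(a,b)\in D\,;\,a+b=s\}\big|
          +\big|\{(a,b)\in D\,;\,a+b=s+1,\ ab\neq0\}\big|.
\]
\end{theorem}

\begin{proof}
For $s=0$, both sides are $1$. For $s\ge1$, the right side counts the
admissible initial quads of size $s$, so the formula follows from
$(*)$ and Lemma \ref{lemma:chains}.

As the statement does not involve $\xi$, we add a proof of $(*)$ which
does not use the ring $A$. It is the exchange argument of
\cite[Proposition 4.6]{RV}. Suppose that a multiset contains elements
$i$ and $j\ge i+3$. If $j-i$ is odd, replace them by
$i+1,i+3,\dots,j-2$ and one more copy of $j-2$. By telescoping, the
new elements have total value
\[
 (\gamma^{-i}-\gamma^{-j+1})+\gamma^{-j+2}=\gamma^{-i}+\gamma^{-j}
\]
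and total bi-degree $(\ue_{j-1}-\ue_i)+\ue_{j-2}=\ue_j-\ue_i$. So the
value is unchanged, the size does not decrease, and the bi-degree
drops by $2\ue_i$. If $j-i$ is even, first replace $i$ by $i+1$ and
$i+2$, and then apply the preceding step to $i+1$ and $j$. The value
and the bi-degree are unchanged, and the size increases.

Given a non-zero $\alpha\in E_D$, choose $q$ of least degree among the
admissible multisets of value $\alpha$ and size $s_D(\alpha)$. Neither
exchange can apply to $q$, so it is a quad. It is terminal, because
$\sigma(q)$ has the same value and a larger size. With Lemma
\ref{lemma:values}, this proves $(*)$.
\end{proof}

For $D=\Delta_d$, the formula gives $2s+1$ if $s<d$, then $d+1$ if
$s=d$, and $0$ if $s>d$. For $D=\Pi_{d_1,d_2}$, it gives $0$ if
$s>d_1+d_2$. If $s\le d_1+d_2$, its two terms are $\mu+1$ and $\mu$,
where $\mu=\min\{d_1,s\}-\max\{0,s-d_2\}$, and so
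\[
 \chi_D(s)=2\min\{d_1,\,d_2,\,s,\,d_1+d_2-s\}+1.
\]
These are the two counting formulas of Roy and Villani.

\end{document}
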